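\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The derived series of a finite group with large abelianisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group in which no abelian section is larger than $G/G'$.
Lisi and Sabatini asked whether the derived length of $G$ is bounded. We show,
for groups of odd order, that $G''=1$, and hence that $|G/G'|\geq |G|^{1/2}$.
The derived length and the exponent are both best possible. There is a
$2$-group with this property in which $G''\neq1$.
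\end{abstract}

\keywords{finite $p$-groups, derived series, abelian sections, Lie rings,
replacement theorems}
\subjclass[2020]{20D15, 20F14, 20F40}

\maketitle

\section{Introduction}

For a finite group $G$, write $a(G)=|G:G'|$. Following Lisi and
Sabatini~\cite{LS}, we call $G$ \emph{weakly $\gamma_2$-maximal} if
$a(K)\leq a(G)$ for all subgroups $K$ of $G$; equivalently, if $G/G'$ is an
abelian section of the largest possible order. Our purpose is to determine the
derived length of such a group away from the prime~$2$.

\begin{theorem}\label{main}
If $G$ is a weakly $\gamma_2$-maximal finite group, then $G''$ is a $2$-group.
If, in addition, $G$ has odd order, then $G$ is metabelian and
$|G:G'|\geq|G|^{1/2}$.
\end{theorem}

The subject goes back to Thompson~\cite{Thompson}, who proved in 1969 that a
finite $p$-group has class at most~$2$ provided that the strict inequality
$a(K)<a(G)$ holds for every proper subgroup $K$. Versions of this theorem for
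other verbal subgroups are due to Laffey~\cite{Laffey} and to
Gonz\'alez-S\'anchez and Klopsch~\cite{GK}, and extremal examples were
constructed by Eberhard and Sabatini~\cite{ES}. Thompson's theorem describes
the minimal members of the family of subgroups on which the function $a$
attains its maximum. The arbitrary members of this family are precisely the
weakly $\gamma_2$-maximal groups.

Lisi and Sabatini showed that these groups are still nilpotent, but that their
class is unbounded. Indeed, a Sylow $p$-subgroup $G$ of the holomorph of a
cyclic group of order $p^n$ is weakly $\gamma_2$-maximal, has class $n$, and
satisfies $|G:G'|=(p|G|)^{1/2}$. They then posed the following two problems
\cite[Questions~1 and~2]{LS}.
\begin{enumerate}
\item Is the derived length of a weakly $\gamma_2$-maximal finite group bounded?
\item Is there a constant $\delta>0$ such that $|G:G'|\geq|G|^\delta$ holds in
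every such group?
\end{enumerate}
As far as I know, the only estimates in the literature are those that hold for
more general reasons. Hall's theorem~\cite{Hall} bounds the derived length by
$O(\log\log|G|)$, and Sabatini's theorem on abelian sections~\cite{Sabatini}
gives $|G:G'|\geq|G|^{c/\log\log|G|}$. For groups of odd order,
Theorem~\ref{main} answers both questions. The groups just mentioned show that
neither the derived length $2$ nor the exponent $\delta=1/2$ can be improved.

I do not settle the questions for $2$-groups. The restriction on the order in
Theorem~\ref{main} cannot simply be removed, as Example~\ref{two} exhibits a
weakly $\gamma_2$-maximal $2$-group of derived length~$3$.

Theorem~\ref{main} is deduced from a more precise result, which also says where
a larger abelian section can be found.

\begin{theorem}\label{th1}
Let $p$ be an odd prime and let $G$ be a finite $p$-group with $G''\neq1$. Then
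there is a subgroup $K$ such that $G''\leq K\leq G$ and $a(K)>a(G)$.
\end{theorem}

Since $K$ contains $G''$, this theorem can be iterated (Corollary~\ref{iter}).
It also has a consequence for class field towers (Corollary~\ref{tower}).

The plan of the proof comes from Schneider's work on small derived
quotients~\cite[Sections~4--5]{Schneider}. He passes to a quotient in which the
last term of the derived series has order $p$, and uses the equality case of a
counting argument to determine enough of an associated Lie ring to find elements
$a,b,c$ with $[b,c]=0$ and $[[a,b],[a,c]]\neq0$. The Jacobi identity then gives
$2[[a,b],[a,c]]=0$, and so $p=2$. The same factor $2$ drives our argument; it
appears in equation~\eqref{jac} and is exploited in Lemma~\ref{iso}. The new
difficulty is that the dimension of our Lie ring is not bounded, and so the
elements cannot be found by a direct calculation. In place of such a calculation
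we use variants of Thompson's counting and replacement
arguments~\cite{Thompson}, and then we average over a lattice of the kind
introduced by Chermak and Delgado~\cite{CD}. Odd primes play a similar role in
Glauberman's replacement theorem~\cite{Glauberman}.

Section~\ref{tools} lists the known facts that we need. In Section~\ref{lie} we
construct, in a counterexample to Theorem~\ref{th1}, a subgroup $H$ of class at
most $2$ with $a(H)=a(G)$. Its commutators with the elements of $G$ are studied
in Section~\ref{repl}, and a contradiction is reached in Section~\ref{proof1}.
Section~\ref{last} contains the proof of Theorem~\ref{main} and the example for
$p=2$.

\section{Some tools}\label{tools}

All groups are finite. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and
$[x,y,z]=[[x,y],z]$. The identities
\begin{equation}\label{ids}
[xy,z]=[x,z]^y[y,z],\qquad [x,y^{-1}]=\bigl([x,y]^{y^{-1}}\bigr)^{-1},\qquad
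[x,y]^{(yx)^{-1}}=[x^{-1},y^{-1}]
\end{equation}
are checked by expanding both sides. Recall that $[X,G]$ is normal in $G$ for
every subgroup $X$ of $G$.

Our Lie ring is provided by a classical construction of Baer~\cite{Baer}.

\begin{lemma}\label{baer}
Let $N$ be a group of odd order and class at most $2$. The addition
$x+y=xy[y,x]^{1/2}$ and the group commutator make the set $N$ into a Lie ring,
in which
$$
xy=x+y+\tfrac12[x,y],\qquad x^{-1}=-x,\qquad x^y=x+[x,y].
$$
Every automorphism of the group $N$ is an automorphism of this Lie ring.
\end{lemma}

The reduction to $p$-groups is~\cite[Theorem~1.2]{LS}.

\begin{lemma}\label{nilp}
A weakly $\gamma_2$-maximal finite group is the direct product of weakly
$\gamma_2$-maximal groups of prime-power order.
\end{lemma}

\section{A Lie ring associated with $G'$}\label{lie}

From here until the end of the proof of Theorem~\ref{th1}, the prime $p$ is odd
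and $G$ is a counterexample to that theorem. Thus $G$ is a $p$-group,
$G''\neq1$, and
\begin{equation}\label{hyp}
a(K)\leq a(G)\quad\mbox{whenever}\quad G''\leq K\leq G.
\end{equation}
If $M$ is a normal subgroup of $G$ contained in $G'$, then $a(G/M)=a(G)$, while
$a(K/M)\leq a(K)$ for all $K\geq M$. Hence~\eqref{hyp} is inherited by $G/M$. We
choose such an $M$ maximal subject to $G''\not\leq M$, and replace $G$ by $G/M$.
Put
$$
N=G',\qquad C=Z(N),\qquad Z=G'',\qquad S=N/C.
$$
Now $Z$ lies in every non-trivial normal subgroup of $G$ that is contained in
$N$. In particular, $Z$ has order $p$ and is central in $G$. Therefore $N$ has
class $2$, and $S$ is a non-trivial elementary abelian group. Note that $G$ acts
on both $C$ and $S$ through the abelian group $G/N$.

Let $L$ be the Lie ring obtained from $N$ by Lemma~\ref{baer}. On $C$ and on
$S$, the addition agrees with the group operation. Fix an additive homomorphism
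$\chi:L\to\Q/\Z$ that does not vanish on $Z$, and set
$$
\omega(x,y)=\chi([x,y])\qquad\mbox{for }x,y\in N.
$$
As $\chi$ is injective on $Z$, the map $\omega$ induces a non-degenerate
$G$-invariant alternating form on the $\F_p$-space $S$. By Lemma~\ref{baer},
\begin{equation}\label{inner}
\chi(x^n)=\chi(x)+\omega(x,n)\qquad\mbox{for }x,n\in N.
\end{equation}

\begin{lemma}\label{faithful}
If $U$ is a $G$-invariant additive subgroup of $L$ and $\chi(U)=0$, then $U=0$.
\end{lemma}
\begin{proof}
We have $U\cap Z=0$. If $x\in U$ and $n\in N$, then $[x,n]=x^n-x\in U\cap Z$.
Thus $U\leq C$, and so $U$ is a normal subgroup of $G$. It lies in $N$ and does
not contain $Z$, so it is trivial.
\end{proof}

We shall work with the two subgroups
$$
H=\{h\in G\mid\chi(x^h)=\chi(x)\mbox{ for all }x\in L\}\qquad\mbox{and}\qquad
T=C_G(C).
$$

\begin{lemma}\label{basic}
We have $H\cap N=C$, $HN=T$, and $H'\leq C\leq Z(H)$.
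\end{lemma}
\begin{proof}
The first equality is immediate from~\eqref{inner}. Let $h\in H$. Since $G$
induces an abelian group on $C$, the subgroup $\{c^h-c\mid c\in C\}$ is
$G$-invariant, and it is zero by Lemma~\ref{faithful}. Hence $HN\leq T$.
Conversely, if $t\in T$, then the homomorphism $x\mapsto\chi(x^t)-\chi(x)$
vanishes on $C$, and so it has the form $x\mapsto\omega(x,n)$ with some
$n\in N$. By~\eqref{inner}, $\chi(x^t)=\chi(x^n)$ for all $x$, which means that
$n^{-1}t\in H$. Finally, $H'\leq H\cap N=C$, and $C\leq Z(H)$ because $H\leq T$.
\end{proof}

The next lemma is the form of the Jacobi identity that we use.

\begin{lemma}\label{jacobi}
Let $g\in G$ and $h,k\in H$, and put $u=[h,g]$ and $v=[k,g]$. Then
\begin{equation}\label{jac}
2\chi([h,k,g])=\omega(u^k,v)+\omega(u,v^h).
\end{equation}
Further, if $v\in C$, then $[h,k,g]=[u,k]$.
\end{lemma}
\begin{proof}
We have $(hk)^g=hk\,u^kv$ and $(kh)^g=kh\,v^hu$. Conjugate the equation
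$hk=kh[h,k]$ by $g$, and use that $[h,k]\in C$, to obtain
$$
u^kv=v^hu\,[h,k,g].
$$
If $v\in C$, then $v^h=v$ and $v$ is central in $N$, which gives the last
assertion. In general $[h,k,g]\in C$, and so in $L$ the equation reads
$$
u^k+v+\tfrac12[u^k,v]=v^h+u+\tfrac12[v^h,u]+[h,k,g].
$$
Since $\chi(u^k)=\chi(u)$ and $\chi(v^h)=\chi(v)$, applying $2\chi$
yields~\eqref{jac}.
\end{proof}

\begin{lemma}\label{tight}
We have $a(H)=a(G)$ and $Z\leq H'$.
\end{lemma}
\begin{proof}
If $g$ is replaced by $g^{-1}$ in Lemma~\ref{jacobi}, then, by~\eqref{ids}, the
elements $u$ and $v$ are replaced by $-u^{g^{-1}}$ and $-v^{g^{-1}}$. The action
of $g$ on $S$ preserves $\omega$ and commutes with the actions of $h$ and $k$.
Hence the right-hand side of~\eqref{jac} does not change. The values of $\chi$
have odd order, and so $\chi([h,k,g])=\chi([h,k,g^{-1}])$. It follows that the
homomorphism
$$
\varphi_g:C\to\Q/\Z,\qquad \varphi_g(c)=\chi\bigl(c^g-c^{g^{-1}}\bigr),
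$$
vanishes on $H'$. It also vanishes on the central subgroup $Z$.

Suppose that $\varphi_f=\varphi_g$ for some $f,g\in G$. In the commutative ring
of endomorphisms of $C$ generated by $G$, consider
$$
e=(f-f^{-1})-(g-g^{-1})=(f-g)\bigl(1+(fg)^{-1}\bigr).
$$
The image of $e$ is $G$-invariant and is annihilated by $\chi$, so $e=0$ by
Lemma~\ref{faithful}. An automorphism of odd order cannot invert a non-trivial
element of odd order, and hence $1+(fg)^{-1}$ is invertible. Thus $f$ and $g$
act in the same way on $C$; that is, $fT=gT$.

We have found at least $|G:T|$ distinct homomorphisms from $C/H'Z$ to $\Q/\Z$,
and so $|C:H'Z|\geq|G:T|$. By Lemma~\ref{basic},
$$
a(H)\geq|H:H'Z|=|T:N|\,|C:H'Z|\geq|G:N|=a(G).
$$
As $G''\leq C\leq H$, condition~\eqref{hyp} forces equality throughout.
\end{proof}

\section{Towards the proof of Theorem~\ref{th1}}\label{repl}

For $g\in G$ define
$$
H_g=\{h\in H\mid[h,g]\in C\}\qquad\mbox{and}\qquad
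D_g=\gen{\,[h,g]\mid h\in H\,}\,C.
$$
Then $H_g/C$ is the centraliser of $gC$ in $H/C$, and so the elements $[h,g]$
with $h\in H$ lie in exactly $|H:H_g|$ cosets of $C$. The subgroup $D_g$ is
contained in $N$, and it is normalised by $H$ in view of~\eqref{ids}.

\begin{lemma}\label{replace}
The subgroup $H'$ is central in $G$. Moreover, for every $g\in G$,
$$
|D_g:C|=|H:H_g|\qquad\mbox{and}\qquad[D_g,H_g]=1.
$$
\end{lemma}
\begin{proof}
Fix $g\in G$. The map $c\mapsto[c,g]$ is a homomorphism from $H'$ to $C$; let
$I$ be its image and $F$ its kernel. Then $|H'|=|F||I|$, and $Z\leq F$ by
Lemma~\ref{tight}.

Let $h\in H$, $k\in H_g$ and $u=[h,g]$. By Lemma~\ref{jacobi},
$[u,k]=[h,k,g]\in I$. Consequently $H_g$ centralises $D_g/C$. Therefore
$K=H_gD_g$ is a subgroup in which $C$ is central and $K/C$ is abelian. In
particular, commutation is bimultiplicative on $K$, and $U=[D_g,H_g]$ is
generated by the elements $[u,k]$ above. Thus $U\leq I$. Since $[u,k]\in C$, we
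have $[u,k]=u^k-u$ in $L$, and so $\chi(U)=0$.

If $h$ also lies in $H_g$, then $u\in C$ and $[h,k,g]=[u,k]=1$. Hence
$H_g'\leq F$. As $D_g'\leq Z\leq F$, we obtain $K'\leq FU$. Since
$H_g\cap D_g=C$, it follows that
$$
|K|=|H_g|\,|D_g:C|\geq|H|\qquad\mbox{and}\qquad
|K'|\leq|F||U|\leq|F||I|=|H'|.
$$
On the other hand, $a(K)\leq a(H)$ by~\eqref{hyp} and Lemma~\ref{tight}. So all
these inequalities are equalities. In particular, $|D_g:C|=|H:H_g|$ and $U=I$,
whence $\chi(I)=0$.

This holds for each $g\in G$, and so $\chi$ annihilates the normal subgroup
$[H',G]$, which is contained in $C$. Lemma~\ref{faithful} gives $[H',G]=1$. Then
$[D_g,H_g]=I=1$ for every $g$.
\end{proof}

The elements of $H$ are now known to commute modulo the centre of $G$. They take
the place of Schneider's commuting elements $b$ and $c$, while $g$ takes the
place of $a$.

\begin{lemma}\label{iso}
For every $g\in G$, the group $D_g$ is abelian and $|H:H_g|\leq|S|^{1/2}$.
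\end{lemma}
\begin{proof}
Define a filtration on the $H$-module $D_g/C$ by
$$
\Sigma_1=D_g/C\qquad\mbox{and}\qquad\Sigma_{i+1}=[\Sigma_i,H].
$$
As $H$ is a $p$-group, this filtration reaches zero. Suppose that $\omega$ does
not vanish on $\Sigma_1$, and choose $i$ and $j$ such that
$\omega(\Sigma_i,\Sigma_j)\neq0$ and $i+j$ is as large as possible. By
Lemma~\ref{replace}, $|\Sigma_1|=|H:H_g|$, and so every element of $\Sigma_1$ is
of the form $[h,g]C$ with $h\in H$. Hence there are $h,k\in H$ such that
$u=[h,g]$ and $v=[k,g]$ satisfy $uC\in\Sigma_i$, $vC\in\Sigma_j$ and
$\omega(u,v)\neq0$. The maximality of $i+j$ implies that
$$
\omega(u^k,v)=\omega(u,v)=\omega(u,v^h).
$$
By Lemma~\ref{replace}, $[h,k,g]=1$, and so~\eqref{jac} becomes
$2\omega(u,v)=0$. This is impossible, because $p$ is odd.

Thus $\Sigma_1$ is totally isotropic in $S$. Therefore $D_g$ is abelian, and
$|H:H_g|=|\Sigma_1|\leq|S|^{1/2}$.
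\end{proof}

\section{The proof of Theorem~\ref{th1}}\label{proof1}

It remains to show that the bound of Lemma~\ref{iso} fails for some $g$. For a
subgroup $X$ with $C\leq X\leq H$, put
$$
m(X)=|X|\,|C_N(X):C|\qquad\mbox{and}\qquad E(X)=[X,G]\,C.
$$
Here $E(X)$ is a normal subgroup of $G$ lying between $C$ and $N$. Let
$\mathcal X$ be the set of those subgroups $X$ for which $m(X)=|H|$.

\begin{lemma}\label{lattice}
The following statements hold.
\begin{enumerate}
\item[(i)] If $C\leq X\leq H$, then $m(X)=|X|\,|N:E(X)|$ and $m(X)\leq|H|$.
\item[(ii)] If $X,Y\in\mathcal X$, then $XY\in\mathcal X$ and
$X\cap Y\in\mathcal X$.
\item[(iii)] $H_g\in\mathcal X$ for all $g\in G$; in particular
$H=H_1\in\mathcal X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $n\in N$, $x\in X$ and $g\in G$. Since $xg=gx[x,g]$ and $x\in H$,
equations~\eqref{inner} and~\eqref{ids} give
$$
\chi(n^{xg})=\chi(n^{gx})+\omega(n^{gx},[x,g])
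=\chi(n^g)+\omega(n,[x^{-1},g^{-1}]).
$$
By Lemma~\ref{faithful}, $n^x=n$ if and only if $\chi((n^x-n)^g)=0$ for all
$g\in G$. Hence $C_N(X)/C$ is the orthogonal complement of $E(X)/C$ in $S$, and
the formula for $m(X)$ follows.

The subgroup $K=XC_N(X)$ contains $G''$ and has order $m(X)$, because
$X\cap C_N(X)=C$. Further, $K'\leq X'Z\leq H'$. Using~\eqref{hyp} and
Lemma~\ref{tight}, we find that $m(X)=a(K)|K'|\leq a(H)|H'|=|H|$.

(ii) As $H/C$ is abelian, $XY$ is a subgroup. We have
$C_N(XY)=C_N(X)\cap C_N(Y)$ and $C_N(X\cap Y)\geq C_N(X)C_N(Y)$. Thus
$$
m(XY)\,m(X\cap Y)\geq m(X)\,m(Y)=|H|^2,
$$
and the claim follows from~(i).

(iii) By Lemma~\ref{replace}, $m(H_g)\geq|H_g|\,|D_g:C|=|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th1}$]
Let $X_0=\bigcap_{g\in G}H_g$. Then $X_0\in\mathcal X$ and $E(X_0)=C$, so
Lemma~\ref{lattice}(i) shows that $|H:X_0|=|S|>1$. By Lemma~\ref{iso},
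\begin{equation}\label{lower}
\log_p|H_g:X_0|\geq\tfrac12\log_p|S|\qquad\mbox{for all }g\in G.
\end{equation}
Choose a chain $X_0<X_1<\cdots<X_r=H$ that cannot be refined in $\mathcal X$.
For $1\leq i\leq r$, put $n_i=\log_p|X_i:X_{i-1}|$ and
$$
G_i=\{g\in G\mid[x,g]\in E(X_{i-1})\mbox{ for all }x\in X_i\}.
$$
This is a subgroup, since $E(X_{i-1})$ is normal in $G$. By
Lemma~\ref{lattice}(i), we have $|E(X_i):E(X_{i-1})|=p^{n_i}>1$. Thus $G_i$ is a
proper subgroup, and $|G:G_i|\geq p$.

Let $g\in G$. The subgroup $(H_g\cap X_i)X_{i-1}$ belongs to $\mathcal X$, and
so it is equal either to $X_{i-1}$ or to $X_i$. The element $g$ centralises both
$H_g$ and $X_{i-1}$ modulo $E(X_{i-1})$, so the second case can occur only if
$g\in G_i$. Therefore
$$
\log_p|H_g:X_0|=\sum_{i=1}^r\log_p|(H_g\cap X_i)X_{i-1}:X_{i-1}|
\leq\sum_{i\,:\,g\in G_i}n_i.
$$
We average this over $g\in G$ and compare the result with~\eqref{lower}:
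$$
\tfrac12\log_p|S|\leq\sum_{i=1}^r\frac{n_i}{|G:G_i|}\leq\tfrac1p\log_p|S|.
$$
As $S\neq1$ and $p\geq3$, this is a contradiction.
\end{proof}

We record two consequences. In the first, $G^{(d)}$ is the $d$-th derived
subgroup of $G$.

\begin{corollary}\label{iter}
Let $p$ be an odd prime, let $k\geq0$, and let $G$ be a finite $p$-group with
$G^{(2k)}\neq1$. Then $G$ has an abelian section of order at least $p^k|G:G'|$.
\end{corollary}
\begin{proof}
The case $k=0$ is clear. If $k\geq1$, then the subgroup $K$ given by
Theorem~\ref{th1} satisfies $a(K)\geq p\,a(G)$ and
$K^{(2k-2)}\geq G^{(2k)}\neq1$. Now use induction on $k$.
\end{proof}

\begin{corollary}\label{tower}
Let $p$ be an odd prime, and let $F=F_0\subseteq F_1\subseteq\cdots$ be the
Hilbert $p$-class field tower of a number field $F$. If $F_3\neq F_2$, then some
field between $F$ and $F_2$ has a larger $p$-class number than $F$.
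\end{corollary}
\begin{proof}
Apply Theorem~\ref{th1} to $G=\operatorname{Gal}(F_3/F)$, for which $a(G)$ is
the $p$-class number of $F$ and $G''=\operatorname{Gal}(F_3/F_2)$. The fixed
field of $K$ lies in $F_2$ and has an unramified abelian extension of degree
$a(K)$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{last}

Let $G$ be a weakly $\gamma_2$-maximal finite group. By Lemma~\ref{nilp}, it is
a direct product of weakly $\gamma_2$-maximal groups of prime-power order. By
Theorem~\ref{th1}, the factors of odd order are metabelian, and so $G''$ is a
$2$-group. If $|G|$ is odd, then $G'$ is abelian, and
$|G'|=a(G')\leq a(G)$. Hence $|G|\leq|G:G'|^2$, and Theorem~\ref{main} is
proved.

Finally, we show that $G''$ need not be trivial when $|G|$ is even.

\begin{example}\label{two}
Let $R$ be the group of order $2^6$ generated by a central element $c$ of order
$4$ and by involutions $e_j$, for $j\in\Z/4\Z$, subject to
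$$
[e_j,e_{j+1}]=1\qquad\mbox{and}\qquad[e_j,e_{j+2}]=z,\qquad\mbox{where }z=c^2.
$$
The element $s=e_0e_1e_2e_3$ satisfies $s^2=1$ and $[s,e_j]=z$. The relations
are therefore preserved by the maps $\alpha$ and $\beta$ that fix $c$ and
satisfy
$$
e_j^\alpha=e_{j+1}\qquad\mbox{and}\qquad e_j^\beta=cz^jse_j.
$$
We have $s^\alpha=zs$ and $s^\beta=s$, from which $\alpha\beta=\beta\alpha$ and
$\alpha^4=\beta^4=1$. So $A=(\Z/4\Z)^2$ acts on $R$ through $\alpha$ and
$\beta$. Let $P$ be the Heisenberg group of order $4^{11}$ over $\Z/4\Z$, and
let $G$ be the central product of $R\rtimes A$ and $P$ in which $Z(P)$ is
identified with $\gen c$.

Then $G/\gen c=W\rtimes B$, where $W=R/\gen c$ and $B=A\times P/\gen c$ is
abelian. Identify $W$ with $\F_2[x]/(x^4)$ by $e_j\mapsto(1+x)^j$. The maps
$\alpha$ and $\beta$ act as multiplication by $1+x$ and $1+x^3$, so $B$ induces
the whole group of units. The subgroup $G'$ contains the elements $e_je_{j+1}$,
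hence $s$, and it also contains $[e_0,\beta]=czs$. Thus $c\in G'$ and
$G'/\gen c=xW$. It follows that $|G'|=2^5$ and $a(G)=2|B|$. As
$[e_0e_1,e_1e_2]=z$, the derived length of $G$ is $3$.

Let $K\leq G$, and suppose first that $c\in K'$. Let $B_K$ be the image of $K$
in $B$, and let $W_K=W\cap K/\gen c$. Take the largest $j\in\{1,2,3,4\}$ such
that $B_K$ acts by units in $1+x^jW$. Then $|B_K|\leq2^{1-j}|B|$, and there is
some $b\in B_K$ for which the kernel of $b-1$ on $W$ has order $2^j$. Hence
$|W_K:[W_K,b]|\leq2^j$, and so $a(K)\leq2^j|B_K|\leq a(G)$.

Suppose next that $c\notin K'$. Then $(K\cap P)'\leq\gen z$. Commutation modulo
$\gen z$ defines a symplectic form on $P/\Phi(P)\cong\F_2^{10}$, and the image
of $K\cap P$ is totally isotropic. Thus $|G:K|\geq|P:K\cap P|\geq2^5=|G'|$, and
again $a(K)\leq|K|\leq a(G)$. Therefore $G$ is weakly $\gamma_2$-maximal.
\end{example}

\end{document}
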